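\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1.}}
\newcommand{\claimproof}[1]{\smallskip{\it Proof of Claim #1.}}
\newcommand{\claimend}{\hfill$\triangledown$}

\title[The NLS equation with $t$-periodic data]{The nonlinear Schr\"odinger
equation with $t$-periodic data: A short proof of the admissibility condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study solutions of the nonlinear Schr\"odinger equation on the half-line whose
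Dirichlet and Neumann values approach periodic functions for large $t$. Lenells and
Fokas showed that the Floquet discriminant of the limiting pair has no zeros of odd
order in a certain region of the spectral plane. We give a short proof, which applies
the sub-mean value inequality to the growth rate in $t$ of a single Jost solution.
The proof needs no rate of convergence for the boundary values and no assumption on
the growth of the solution in $t$.
\end{abstract}

\maketitle

\section{Introduction}

The unified transform of Fokas \cite{F1997, FIS2005} represents solutions of the
nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
iu_t+u_{xx}-2\lambda|u|^2u=0,\qquad x>0,\quad t>0,\quad \lambda=\pm1,
\end{equation}
in terms of the initial datum and the two boundary values $g_0(t)=u(0,t)$ and
$g_1(t)=u_x(0,t)$. Only one of these two can be prescribed. For time-periodic forcing,
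one is therefore led to ask which pairs of periodic functions $\{g_0^b,g_1^b\}$ can
describe $\{g_0,g_1\}$ as $t\to\infty$.

For single exponentials and $\lambda=-1$, this question was answered by Boutet de
Monvel, Its, Kotlyarov, and Shepelsky \cite{BIK2009, BKS2009}. The necessary condition
in \cite{BKS2009} comes from the observation that a certain quotient of spectral
functions jumps across a branch cut, whereas the global relation makes it continuous.
The same argument was used by Lenells \cite{L2015a} for $\lambda=1$, and by Fromm
\cite{Fr2020} for the Gerdjikov--Ivanov equation. For $\lambda=1$ and boundary values
which are eventually exactly periodic, stronger restrictions are known \cite{L2015b}.

General periodic pairs were treated by Lenells and Fokas \cite[Theorem 3.2]{LF2015}.
They proved that if $g_j-g_j^b=O(t^{-7/2})$, then the discriminant $G(k)$ of the
background $t$-part has no zeros of odd order in the interior of
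$\bar D_1\cup\bar D_4$ (see section \ref{eigensec} for the notation). Their proof
constructs a Floquet eigenfunction on a cut plane and an eigenfunction normalized at
$t=\infty$, derives the global relation, and computes the jump across a cut. Real
zeros require a further Volterra equation, with estimates that are uniform up to the
branch point.

Here we prove this theorem without any of these constructions. Let $h(k)$ be the
exponential growth rate in $t$ of the Jost solution at $x=0$, and let $L(k)\ge0$ be
the Lyapunov exponent of the background. Then $h(k)=\pm L(k)$ at each point, and $h$
satisfies the sub-mean value inequality. The minus sign holds for large $k$ in the
first quadrant, and the inequality spreads it over $D_1$. The same inequality then
prevents $L$ from vanishing inside $\bar D_1$. On the real axis, a pointwise bound on
the Jost solution suffices.

The ingredients are classical. The alternative $h=\pm L$ is an instance of the
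Poincar\'e--Perron theorem \cite{C1964, P2002}; we prove the $2\times2$ case that we
need. The use of subharmonicity to study Lyapunov exponents goes back to Herman
\cite{H1983} and to Craig and Simon \cite{CS1983}. The decay in $t$ for large $k$,
given only bounded boundary values, is known in the language of Weyl functions; see
Sakhnovich \cite[Section 4]{S2014} and the references there. Our contribution is to
combine these facts into a proof of the Lenells--Fokas theorem.

\section{Eigenfunctions and spectral functions}\label{eigensec}

We work in the setting of \cite{LF2015}. We write $\C_+=\{\im k>0\}$ and use the
maximum norm $|\cdot|$ on $\C^2$.

\begin{definition}
By a \emph{solution of the NLS in the quarter plane} we mean a smooth function $u$ on
$[0,\infty)^2$ which satisfies \eqref{nls} and is a Schwartz function of $x\ge0$ for
each $t$.
\end{definition}

\subsection{Eigenfunctions}
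Equation \eqref{nls} is the compatibility condition of
\begin{equation}\label{lax}
\phi_x+ik\sigma_3\phi=U\phi,\qquad \phi_t+2ik^2\sigma_3\phi=V\phi,
\end{equation}
where $\sigma_3=\operatorname{diag}(1,-1)$ and
$$
U=\begin{pmatrix}0&u\\ \lambda\bar u&0\end{pmatrix},\qquad
V=\begin{pmatrix}-i\lambda|u|^2&2ku+iu_x\\
\lambda(2k\bar u-i\bar u_x)&i\lambda|u|^2\end{pmatrix}.
$$
The only eigenfunction we need is the standard Jost solution of \eqref{lax},
$$
\phi(x,t,k)=e^{i(kx+2k^2t)}\begin{pmatrix}b(x,t,k)\\ a(x,t,k)\end{pmatrix},
\qquad k\in\C_+,
$$
which is analytic in $k$ and satisfies $(b,a)\to(0,1)$ as $x\to\infty$; see
\cite{FIS2005}. It is the second column of $\phi_3$ in \cite{LF2015}. The decay of $u$
enters our proof only through the existence of this solution.\footnote{As in
\cite{LF2015}, where $\phi_3$ is taken to solve both equations in \eqref{lax}, the
decay in $x$ is understood to be locally uniform in $t$. The Neumann series for
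$b=-\int_x^\infty e^{2ik(x'-x)}ua\,dx'$, $a=1-\lambda\int_x^\infty\bar ub\,dx'$ then
converges, is analytic in $k$, and can be differentiated in $t$. By compatibility,
$\phi_t+2ik^2\sigma_3\phi-V\phi$ solves the $x$-part. It is $o(e^{ikx})$ as
$x\to\infty$, so it vanishes by uniqueness for the Volterra equation.}
We put
$$y(t,k)=\phi(0,t,k).$$
This vector is never zero, because $\phi(\cdot,t,k)$ is a nontrivial solution of a
linear ODE.

\subsection{The background $t$-part}
Let $g_0^b$ and $g_1^b$ be smooth with period $\tau>0$, and let $V^b(t,k)$ be obtained
from $V$ by substituting $g_0^b,g_1^b$ for $u,u_x$. Define the entire functions $Z$
and $G$ by
$$
\psi_t+2ik^2\sigma_3\psi=V^b\psi,\quad \psi(0,k)=I,\qquad
Z(k)=\psi(\tau,k),\qquad G=(\tr Z)^2-4.
$$
The system is traceless, so $\det Z=1$. Let
$$L(k)=\tau^{-1}\log\big(\text{spectral radius of }Z(k)\big).$$
The function $L$ is continuous and nonnegative. It is harmonic where it is positive,
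since the larger eigenvalue is then simple and hence locally analytic. Moreover,
\begin{equation}\label{LG}
L(k)=0\iff \tr Z(k)\in[-2,2]\iff G(k)\in[-4,0].
\end{equation}

\subsection{Symmetries}
Let $J=\left(\begin{smallmatrix}0&1\\ \lambda&0\end{smallmatrix}\right)$. The matrix
$A=V^b-2ik^2\sigma_3$ satisfies $\overline{A(t,\bar k)}=JA(t,k)J^{-1}$. The same
relation therefore holds for $Z$, and
\begin{equation}\label{symm}
G(\bar k)=\overline{G(k)}.
\end{equation}
If $\lambda=-1$ and $k\in\R$, then $A$ is skew-Hermitian and $Z(k)$ is unitary. Thus
\begin{equation}\label{unitary}
L=0\quad\text{on }\R\qquad\text{if }\lambda=-1.
\end{equation}

\subsection{Choice of branches}
The domains in the theorem are defined as follows \cite[Section 2]{LF2015}. Off a set
$\mathcal C$ of branch cuts, write the eigenvalues of $Z(k)$ as
$e^{\mp i\tau\tilde\Omega(k)}$, so that $|\im\tilde\Omega|=L$. Then
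$$
D_1=\{\im k>0,\ \im\tilde\Omega>0\},\qquad D_4=\{\im k<0,\ \im\tilde\Omega<0\}.
$$
The branch is chosen so that $\tilde\Omega\sim2k^2$ at infinity, and the cuts are
symmetric about $\R$ and do not disconnect $D_1$. We use these conventions only in the
following form:
\begin{itemize}
\item $D_1\setminus\mathcal C$ is connected, and it contains points of arbitrarily
large modulus in some sector $\epsilon<\arg k<\frac\pi2-\epsilon$, $\epsilon>0$;
\item $D_4$ is the mirror image of $D_1$ in $\R$.
\end{itemize}
Let $\D$ be the connected component of the open set $\{k\in\C_+\,|\,L(k)>0\}$ which
contains $D_1\setminus\mathcal C$. Then $\bar D_1\subset\bar\D$. We will work with
$\D$, so the cuts play no further role.

\subsection{Boundedness properties}

\begin{lemma}\label{boundlemma}
Suppose $M=\sup_{t\ge0}(2|g_0|+|g_1|)$ is finite, and let $k\in\C_+$. There is a
constant $C(k)$ such that, for $t\ge0$,
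\begin{align}
|y(t,k)|&\le C(k)\,e^{(M(1+|k|)-2\im k^2)t}&&\text{if }\lambda=\pm1,\label{upper}\\
|y(t,k)|&\ge e^{-2t\im k^2}&&\text{if }\lambda=1.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
The $x$-part reads $b_x=-2ikb+ua$, $a_x=\lambda\bar ub$. Hence
$$\partial_x\big(|a|^2-\lambda|b|^2\big)=-4\lambda(\im k)|b|^2,$$
and $|a|^2-\lambda|b|^2\to1$ as $x\to\infty$. If $\lambda=-1$, it follows that
$|a|^2+|b|^2\le1$, which gives \eqref{upper}. If $\lambda=1$, it follows that
$|a|^2\ge1+|b|^2$, which gives \eqref{lower} and $|b|\le|a|$. In this case the $t$-part
at $x=0$ contains the equation
$$a_t=i|g_0|^2a+(2k\bar g_0-i\bar g_1)b.$$
Thus $\partial_t|a|^2\le2M(1+|k|)|a|^2$, and \eqref{upper} follows.
\end{proof}

\subsection{Growth rates}

\begin{lemma}[Poincar\'e--Perron]\label{perronlemma}
Let $Z$ be a $2\times2$ matrix with determinant $1$ and spectral radius $\rho$. If
$Z_n\to Z$ and the nonzero vectors $y_n$ satisfy $y_{n+1}=Z_ny_n$, then $|y_n|^{1/n}$
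converges to $\rho$ or to $\rho^{-1}$.
\end{lemma}

\begin{proof}
We have $y_{n+1}=Zy_n+o(|y_n|)$. A fixed change of basis does not affect the
conclusion.

If $\rho=1$, take any $\epsilon>0$ and choose a basis in which $Z$ is triangular with
off-diagonal entry of modulus less than $\epsilon$. The diagonal entries have modulus
$1$, so $|y_{n+1}|/|y_n|$ is eventually within $2\epsilon$ of $1$. Hence
$|y_n|^{1/n}\to1$.

If $\rho>1$, diagonalize $Z$ and write $y_n=(p_n,q_n)$, so that
$$|p_{n+1}|=\rho|p_n|+o(|y_n|),\qquad |q_{n+1}|=\rho^{-1}|q_n|+o(|y_n|).$$
For large $n$, the inequality $|p_n|\ge|q_n|$ implies $|p_{n+1}|\ge|q_{n+1}|$. So
either $|y_n|=|p_n|$ for all large $n$, or $|y_n|=|q_n|$ for all large $n$.
Accordingly, $|y_{n+1}|/|y_n|$ tends to $\rho$ or to $\rho^{-1}$.
\end{proof}

\section{Asymptotically admissible pairs}

\begin{definition}[\cite{LF2015}]
The pair $\{g_0^b,g_1^b\}$ is \emph{asymptotically admissible} if some solution of the
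NLS in the quarter plane has boundary values with $g_j(t)-g_j^b(t)=O(t^{-7/2})$ as
$t\to\infty$, $j=0,1$.
\end{definition}

The following statement contains Theorem 3.2 of \cite{LF2015}.

\begin{theorem}\label{mainth}
Let $g_0^b,g_1^b$ be smooth with period $\tau>0$, and let $\lambda=\pm1$. Suppose the
pair is asymptotically admissible, or merely that some solution of the NLS in the
quarter plane satisfies
\begin{equation}\label{converge}
g_j(t)-g_j^b(t)\to0\quad\text{as }t\to\infty,\qquad j=0,1.
\end{equation}
Then every zero of $G$ in the interior of $\bar D_1\cup\bar D_4$ is real and of even
order.
\end{theorem}

\begin{proof}
By \eqref{converge}, $g_0$ and $g_1$ are bounded. For $k\in\C_+$ and $n\ge1$, set
$$h_n(k)=\frac1{n\tau}\log|y(n\tau,k)|.$$
We write $\langle f\rangle_B$ for the area mean of $f$ over a disk $B$.

\claim{1} The limit $h(k)=\lim h_n(k)$ exists and equals $L(k)$ or $-L(k)$. For every
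closed disk $B\subset\C_+$ with center $k$,
\begin{equation}\label{submean}
h(k)\le\langle h\rangle_B.
\end{equation}

\claimproof{1}
Let $Z_n(k)$ be the transfer matrix of the $t$-part at $x=0$ from $t=n\tau$ to
$t=(n+1)\tau$. By \eqref{converge}, $V(0,n\tau+s,k)\to V^b(s,k)$ uniformly for
$0\le s\le\tau$. Hence $Z_n(k)\to Z(k)$, and Lemma \ref{perronlemma} gives the first
statement.

Each $h_n$ is subharmonic, since the components of $y(n\tau,\cdot)$ are analytic. The
coefficients of the $t$-part at $x=0$ are bounded for $t\ge0$ and $k\in B$, so
Gronwall's inequality gives
$$e^{-Ct}|y(0,k)|\le|y(t,k)|\le e^{Ct}|y(0,k)|,\qquad k\in B.$$
Thus the $h_n$ are uniformly bounded on $B$, and \eqref{submean} follows from
$h_n(k)\le\langle h_n\rangle_B$ by dominated convergence.
\claimend

\claim{2} $h=-L$ on $\D$.

\claimproof{2}
Let $E$ be the interior of $\{k\in\D\,|\,h(k)=-L(k)\}$. By \eqref{upper}, $h$ is
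negative on the open set $\{k\in\C_+\,|\,2\im k^2>M(1+|k|)\}$. This set meets $\D$,
because $\D$ contains arbitrarily large points of a sector
$\epsilon<\arg k<\frac\pi2-\epsilon$. Hence $E$ is nonempty.

Let $k_0\in\D$ be a limit point of $E$. Choose $r>0$ so that the closed disk of radius
$2r$ about $k_0$ lies in $\D$. If $|k-k_0|<r$, then the closed disk $B$ of radius $r$
about $k$ lies in $\D$, and its interior meets $E$. So $h\le L$ on $B$, with strict
inequality on a set of positive area. Since $L$ is harmonic in $\D$,
$$h(k)\le\langle h\rangle_B<\langle L\rangle_B=L(k),$$
and therefore $h(k)=-L(k)$. This shows that $k_0\in E$. Being nonempty, open, and
closed in the connected set $\D$, the set $E$ equals $\D$.
\claimend

\claim{3} $G$ has no zeros in the interior of $\bar\D$.

\claimproof{3}
Let $B\subset\bar\D\cap\C_+$ be a closed disk with center $\kappa$. Since $\D$ is a
component of $\{k\in\C_+\,|\,L(k)>0\}$, we have $L=0$ on $B\setminus\D$. By Claims 1
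and 2, $h=-L$ on all of $B$. The interior of $B$ meets $\D$, so \eqref{submean} gives
$$L(\kappa)\ge\langle L\rangle_B>0.$$
By \eqref{LG}, $G(\kappa)\ne0$.
\claimend

\claim{4} $G\le0$ on $\bar\D\cap\R$.

\claimproof{4}
By \eqref{LG}, it is enough to show that $L=0$ on this set. For $\lambda=-1$, this is
\eqref{unitary}. For $\lambda=1$, Claim 2 and \eqref{lower} give
$$0<L(k)=-h(k)\le2\im k^2,\qquad k\in\D.$$
As $L$ is continuous, it vanishes on $\bar\D\cap\R$.
\claimend

\medskip
Now let $\kappa$ be a zero of $G$ in the interior of $\bar D_1\cup\bar D_4$. By
\eqref{symm} we may assume that $\im\kappa\ge0$. If $\im\kappa>0$, then $\kappa$ is
interior to $\bar D_1\subset\bar\D$, contrary to Claim 3. So $\kappa$ is real. Since
$\bar D_4\cap\R=\bar D_1\cap\R$, an interval around $\kappa$ lies in $\bar\D$, and
$G\le0$ on this interval by Claim 4. Thus $G$ does not change sign at $\kappa$, and
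the order of the zero is even.
\end{proof}

\section{Example: Stationary one-solitons}

Let $\lambda=-1$ and $u=\sqrt\omega\,e^{i\omega t}\sech(x\sqrt\omega-\gamma)$, where
$\omega>0$ and $\gamma\in\R$. The boundary values have period $\tau=2\pi/\omega$, and
the Jost solution is \cite[Section 4]{LF2015}
$$
y(t,k)=\frac{e^{2ik^2t}}{2ik-\sqrt\omega}
\begin{pmatrix}\sqrt\omega\,e^{i\omega t}\sech\gamma\\
2ik+\sqrt\omega\tanh\gamma\end{pmatrix}.
$$
Hence $Z(k)$ has the eigenvalues $e^{\pm2ik^2\tau}$, and
$$G=-4\sin^2(2k^2\tau),\qquad L=2|\im k^2|,\qquad h=-2\im k^2.$$
The domain $\D$ is the first quadrant. Both signs in Claim 1 occur: $h=-L$ in the
first quadrant and $h=L$ in the second. Moreover, $G$ has double zeros on the positive
real axis, so the real zeros of even order allowed by Theorem \ref{mainth} do occur.

\section{Concluding remarks}

In \cite{LF2015}, the global relation is derived under the additional assumption that
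$(b,a)$ grows at most like $e^{ct}$ at $x=0$, uniformly for large $k\in D_1$. Lemma
\ref{boundlemma} makes this assumption unnecessary for Theorem \ref{mainth}. The rate
$O(t^{-7/2})$ is used there to solve Volterra equations from $t=\infty$. It is not
needed here, because the growth rate of a solution is determined up to sign by the
limit $Z(k)$ of the transfer matrices. Like the original theorem, Theorem \ref{mainth}
gives only a necessary condition; we have not addressed its sufficiency.

\end{document}
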